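\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Distributive laws from subtraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a construction of distributive laws that applies to theories with inverses and with idempotent operations. We show that a monad $S$ distributes over a monad $T$ whenever $T$ has a subtraction and there are monad maps in both directions, the map from $S$ being affine; in particular, the free abelian group monad distributes over itself. We then show that a finitary monad on sets whose equations can be solved by linear combinations over a field can be made to distribute over an \emph{arbitrary} non-trivial finitary monad. This is done by adding operations to both monads, leaving the equations between the old operations exactly as they were, and it can be iterated. It applies to lists, groups, state and probability. For example, probability distributes over nondeterminism once both have been extended.
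\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An algebraic theory can be packaged as a monad, and a distributive law $ST\Rightarrow TS$ is what allows two such packages to be stacked. We think of $S$ as the inner layer and $T$ as the outer layer; the law rewrites any mixed expression so that the $S$-operations are performed first. Rings are the standard illustration, with products inside and sums outside. Cheng \cite{cheng} showed how to build stacks of any height from pairwise laws satisfying the Yang--Baxter equation. This leaves the question of when there are any laws to start from.

Most of what has been learnt about this question is negative. Plotkin showed that finite probability distributions do not distribute over finite subsets \cite{vw}, and Klin and Salamanca showed that the iterated powerset functor is not a monad at all \cite{ks}. Zwart and Marsden \cite{zm} proved a series of general no-go theorems, covering among other cases lists over lists, distributions over distributions, and abelian groups over lists. The main source of positive results is the construction that distributes a theory over a commutative monad, provided that its equations neither repeat nor discard variables \cite{mm}; see \cite{ftmh} for an extension to other structural rules. Idempotence and inverses therefore look like the obstacles. In this work we show that both can be accommodated in the inner layer, with any theory at all in the outer layer.

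The starting point is the following observation. Let $A$ be an abelian group, and let $\mathbb{Z}[A]$ be the free abelian group on its underlying set. Evaluating formal sums gives a map $\rho:\mathbb{Z}[A]\to A$ with kernel $N$, and there is a bijection
\[
\mathbb{Z}[A]\lra A\times N,\qquad \alpha\mapsto(\rho\alpha,\ \alpha-[\rho\alpha]).
\]
This bijection is not additive. We can therefore use it to give $\mathbb{Z}[A]$ a \emph{second} addition, that of the product group. For the new addition the inclusion of generators is a homomorphism, and it turns out that the multiplication of the monad is too. So the free abelian group monad distributes over itself. The theorems of \cite{zm} do not decide this case, and as far as we know it has been open.

In Section~\ref{sub} we prove a general form of this observation, for two monads on any category (Theorem~\ref{subthm}). In the special case of one monad it gives the formula
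\[
\lambda=\eta T\circ\mu-1+T\eta\circ\mu .
\]
For an algebra over a commutative ring, this is the braiding
\[a\otimes b\mapsto 1\otimes ab-a\otimes b+ab\otimes 1\]
of Nuss \cite{nuss}, which was studied as a distributive law by Kasangian, Lack and Vitale \cite{klv}. In that setting the functor is additive. What is new here is that neither the functor nor its unit needs to preserve sums, so the formula is available on $\Set$. It shows, for example, that the monads for modules and for non-unital associative, commutative and Lie algebras all distribute over one another, in both directions.

In Section~\ref{main} we prove the main theorem (Theorem~\ref{mainthm}). Call a finitary monad on $\Set$ \emph{linearisable} if its operations can be interpreted as linear combinations over a field or, more generally, a non-zero semisimple ring. An \emph{extension} of a monad adds operations without creating any new equation between old terms. For two monads the theorem says:
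\begin{quote}
\emph{If $S$ is linearisable and $T$ is any non-trivial finitary monad, then some extension of $S$ distributes over some extension of $T$.}
\end{quote}
The extension of $T$ can always be taken to be a continuation monad. The main difficulty is that $T$ may have no linear interpretation, in which case the evaluation map $\rho$ has to be built into the inner monad and then lifted in its turn. We do this using the fact that the continuation monad, regarded as a functor from finite sets to modules, is a retract of a functor with a natural basis.

In Section~\ref{effects} we apply the theorem to probability and nondeterminism and to other standard effects. The established ways around Plotkin's counterexample give up an equation of one of the theories \cite{vw}, or give up an axiom of the distributive law \cite{garner,gp}. Here we keep all the equations and all the axioms, and pay with extra operations. The idea of letting an inner monad absorb outer terms is familiar from the description of the sum of a monad with a free monad \cite{hpp}, but there the inner theory is not subject to prescribed equations.

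Finally we note two limits of these results. Some hypothesis on the inner monad is necessary, as we show using unital rings, but we do not determine the exact one. Also, although both constructions can be iterated, we do not obtain distributive series in the sense of \cite{cheng}. Indeed the law for abelian groups fails the Yang--Baxter equation.

\section{Distributive laws}

We begin with the classical theory, in the form in which we will use it. For a monad $T$ and a morphism $f:X\to TY$ we write $f^*=\mu\circ Tf:TX\to TY$.

\begin{Def}[Beck \cite{beck}]
Let $S$ and $T$ be monads on a category $\cC$. We say that $S$ \emph{distributes over} $T$ if there is a natural transformation $\lambda:ST\Rightarrow TS$ satisfying
\begin{align*}
\lambda\circ\eta^ST&=T\eta^S, & \lambda\circ\mu^ST&=T\mu^S\circ\lambda S\circ S\lambda,\\
\lambda\circ S\eta^T&=\eta^TS, & \lambda\circ S\mu^T&=\mu^TS\circ T\lambda\circ\lambda T.
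\end{align*}
\end{Def}

\begin{thm}[Beck \cite{beck}]\label{beck}
Distributive laws of $S$ over $T$ correspond to liftings of $T$ to a monad on the category of $S$-algebras. The law is recovered from the lifting as
\[
STX\xrightarrow{\ ST\eta^S\ }STSX\lra TSX,
\]
where the second map is the lifted algebra structure. The functor $TS$ is then a monad, whose algebras are those of the lifted monad. It receives monad maps from $S$ and $T$, and as a $T$-algebra $TSX$ is free on $SX$.
\end{thm}

\begin{rem}\label{criterion}
To construct a lifting it suffices to give an $S$-algebra structure on $TA$ for each $S$-algebra $A$, in such a way that
\begin{itemize}
\item $\eta:A\to TA$ is a homomorphism, and
\item if $f:A\to TB$ is a homomorphism then so is $f^*:TA\to TB$.
\end{itemize}
This is because $Tg=(\eta g)^*$ and $\mu=1^*$.
\end{rem}

\begin{eg} \textbf{(Rings)}
If $A$ is a monoid, its multiplication extends bilinearly to $\mathbb{Z}[A]$. This lifts the free abelian group monad to monoids, and the composite monad is the one for rings.
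\end{eg}

\begin{eg}\label{plotkin} \textbf{(Probability and nondeterminism)}
Let $\mathcal{D}X$ be the set of finitely supported probability distributions on $X$, and $\mathcal{P}X$ the set of finite subsets. There is no distributive law $\mathcal{DP}\Rightarrow\mathcal{PD}$ \cite{vw,zm}. The proof uses the idempotence of both theories. It also uses the absence of further operations, and we will see that this is essential.
\end{eg}

We identify finitary monads on $\Set$ with algebraic theories. Such a monad is \emph{non-trivial} if it has an algebra with at least two elements. For a ring $R$ we write $L_R$, or just $L$, for the free left $R$-module monad.

\section{Distributive laws via subtraction}\label{sub}

In this section the monads act on an arbitrary category $\cC$. Unadorned $\eta$, $\mu$ and $(-)^*$ refer to the outer monad $T$.

\subsection{The subtraction theorem}

An \emph{abelian heap} is a set with a ternary operation $\alpha-\beta+\gamma$ obeying the identities that this operation obeys in abelian groups. We can calculate in it with integer combinations whose coefficients sum to $1$.

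\begin{Def}
A \emph{subtraction} on a monad $T$ is an abelian heap structure on each set $\cC(Y,TX)$, preserved by precomposition with every morphism $Y'\to Y$ and by postcomposition with $f^*$ for every $f:X\to TX'$.
\end{Def}

On $\Set$, any ternary term of $T$ satisfying the heap identities gives a subtraction. It is not required to commute with the other operations of $T$.

Let $\phi:S\to T$ be a monad map. For $\alpha:Y\to TX$ we write
\[
\ov\alpha=\alpha^*\circ\phi_Y:SY\lra TX .
\]
This is the extension of $\alpha$ to a map of $S$-algebras, where $S$ acts on $TX$ through $\phi$. Hence
\begin{equation}\label{bar}
\ov\alpha\circ Sg=\ov{\alpha g},\qquad
f^*\ov\alpha=\ov{f^*\alpha},\qquad
\ov\alpha\,\eta^S=\alpha,\qquad
\ov{\ov\alpha}=\ov\alpha\,\mu^S .
\end{equation}
We call $\phi$ \emph{affine} if $\ov{\alpha-\beta+\gamma}=\ov\alpha-\ov\beta+\ov\gamma$ for all $\alpha,\beta,\gamma$. On $\Set$ this says that the operations in the image of $\phi$ commute with subtraction.

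\begin{thm}\label{subthm}
Let $S$ and $T$ be monads on $\cC$, equipped with
\begin{itemize}
\item a subtraction on $T$,
\item an affine monad map $\phi:S\to T$, and
\item a monad map $\psi:T\to S$.
\end{itemize}
Then the following is a distributive law of $S$ over $T$:
\[
\lambda\ =\ \eta S\circ\mu^S\circ S\psi\ -\ T\psi\circ\phi T\ +\ T\eta^S\circ\mu\circ\phi T .
\]
Moreover there is a monad map $TS\to S$.
\end{thm}

\begin{proof}
Let $a:SA\to A$ be an $S$-algebra. Then $\rho=a\circ\psi_A:TA\to A$ is a $T$-algebra. Define
\[
a'=\eta\, a\, S\rho-\ov{\eta\rho}+\ov{1_{TA}}\ :\ STA\lra TA .
\]
By (\ref{bar}), for every $\alpha:Y\to TA$ we have
\begin{equation}\label{aprime}
a'\circ S\alpha=\eta\,a\,S(\rho\alpha)-\ov{\eta\rho\alpha}+\ov\alpha .
\end{equation}

We first show that
\begin{equation}\label{rhohom}
\rho\,a'=a\,S\rho .
\end{equation}
Both $\mu$ and $T\rho$ preserve subtraction, and $\rho\mu=\rho\, T\rho$. Applying the two sides of this equation to $\eta\alpha-\eta\beta+\eta\gamma$ gives
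\[
\rho(\alpha-\beta+\gamma)=\rho(\eta\rho\alpha-\eta\rho\beta+\eta\rho\gamma),
\]
which equals $\rho\alpha$ if $\rho\beta=\rho\gamma$. Also $\rho\ov\alpha=\rho\circ T(\rho\alpha)\circ\phi$ depends only on $\rho\alpha$. So the last two terms of $a'$ have the same composite with $\rho$, and (\ref{rhohom}) follows.

Next we show that $a'$ is an algebra structure. The unit axiom is
\[
a'\eta^S=\eta\rho-\eta\rho+1=1 .
\]
For the multiplication axiom we put $\alpha=a'$ in (\ref{aprime}), and use (\ref{rhohom}) and the fact that $\phi$ is affine:
\begin{align*}
a'\circ Sa'
&=\eta\,a\,S(a\,S\rho)-\ov{\eta\,a\,S\rho}+\ov{a'}\\
&=\eta\,a\,S(a\,S\rho)-\ov{\ov{\eta\rho}}+\ov{\ov{1}}\\
&=\big(\eta\,a\,S\rho-\ov{\eta\rho}+\ov1\big)\mu^S\ =\ a'\mu^S .
\end{align*}

We now check the conditions of Remark~\ref{criterion}. Putting $\alpha=\eta$ in (\ref{aprime}) gives $a'\circ S\eta=\eta a$, so $\eta$ is a homomorphism. Let $f:(A,a)\to(TB,b')$ be a homomorphism. By (\ref{rhohom}), $f_0=\rho_Bf$ is a homomorphism of $S$-algebras, and hence of $T$-algebras. Thus
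\[
\rho_Bf^*=\rho_B\circ Tf_0=f_0\rho_A .
\]
Using (\ref{bar}), and then (\ref{aprime}) twice, we obtain
\begin{align*}
f^*a'&=f\,a\,S\rho_A-\ov{f\rho_A}+\ov{f^*}\\
&=b'\circ S(f\rho_A)-\ov{f\rho_A}+\ov{f^*}\\
&=\eta\,b\,S(f_0\rho_A)-\ov{\eta f_0\rho_A}+\ov{f^*}\\
&=b'\circ S(f^*).
\end{align*}
So we have a lifting. To find the law, take $A=SX$ and $\alpha=T\eta^S$ in (\ref{aprime}). Then $\rho\alpha=\psi$, and we get the stated formula.

Finally, (\ref{rhohom}) says that $\rho$ makes every $S$-algebra into an algebra for the lifted monad. This gives a functor from $S$-algebras to $TS$-algebras over $\cC$, and so a monad map $TS\to S$.
\end{proof}

\subsection{Examples}

\begin{eg}\label{ab} \textbf{(Abelian groups and modules)}
Take $S=T=L_R$, for any ring $R$, and $\phi=\psi=1$. Linear combinations commute with subtraction, so $L_R$ distributes over itself. The lifted addition on $L_RA$ is
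\[
\alpha\boxplus\beta=\alpha+\beta-[\rho\alpha]-[\rho\beta]+[\rho\alpha+\rho\beta],
\]
where $[a]$ is the generator corresponding to $a\in A$. The case $R=\mathbb{Z}$ is the free abelian group monad.
\end{eg}

\begin{eg} \textbf{(Signed probability)}
The same argument applies to the submonad of $L_R$ consisting of combinations whose coefficients sum to $1$. So, unlike $\mathcal{D}$, the monad of finitely supported real distributions with weights of either sign distributes over itself.
\end{eg}

\begin{eg}\label{aug} \textbf{(Non-unital algebras)}
Suppose we have monad maps $L_R\to S\to L_R$ and $L_R\to T\to L_R$. Taking $\phi$ and $\psi$ to be the composites through $L_R$, we find that $S$ and $T$ distribute over each other. For commutative $R$ this applies to any two of the monads for modules, Lie algebras, and non-unital associative or commutative algebras; the map to $L_R$ equips a module with the zero product. For instance, abelian groups distribute over non-unital rings, although they do not distribute over monoids \cite{zm}.
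\end{eg}

\subsection{Iterating the construction}

\begin{cor}\label{tower}
Let $T_1,\dots,T_n$ be monads on $\cC$. Suppose that $T_1$ has a subtraction, and that for each $i>1$ there are an affine monad map $T_i\to T_1$ and a monad map $T_{i-1}\to T_i$. Then each $T_i$ with $i>1$ distributes over the composite monad $T_1\cdots T_{i-1}$ formed at the previous stage. In particular $T_1\cdots T_n$ is a monad.
\end{cor}

\begin{proof}
Suppose that $U=T_1\cdots T_i$ has been made into a monad, with monad maps $T_1\to U\to T_i$ such that $UX$ is the free $T_1$-algebra on $T_2\cdots T_iX$. Every homomorphism between free $U$-algebras is a homomorphism between free $T_1$-algebras, so $U$ inherits the subtraction of $T_1$. The composite $T_{i+1}\to T_1\to U$ is affine, since $\ov\alpha$ can be computed in $T_1$. We now apply Theorem~\ref{subthm} to this map and to $U\to T_i\to T_{i+1}$. Together with Theorem~\ref{beck}, this re-establishes the hypothesis for $i+1$.
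\end{proof}

Thus every composite of the monads in Example~\ref{aug} is a monad. Unlike the composites in \cite{cheng}, these are not obtained by shuffling the factors with pairwise laws. The following example shows that the pairwise laws need not be suitable for that purpose.

\begin{eg}\label{yb} \textbf{(Failure of the Yang--Baxter equation)}
Let $T$ be the free abelian group monad, with the law of Example~\ref{ab}. Then $T^2\emptyset=\mathbb{Z}$, on which $\lambda(m)=1-m$. On $T^3\emptyset=\mathbb{Z}[\mathbb{Z}]$ we have
\[
T\lambda\,[m]=[1-m],\qquad \lambda T\,(\xi)=[u]-\xi+u\,[1],
\]
where $u\in\mathbb{Z}$ is the value of the formal sum $\xi$. For $\xi=-[-1]$ we find
\begin{align*}
(\lambda T\circ T\lambda\circ\lambda T)(\xi)&=2[1]-2[0],\\
(T\lambda\circ\lambda T\circ T\lambda)(\xi)&=[3]+[-1]-2[0].
\end{align*}
\end{eg}

\section{Composing monads by adding operations}\label{main}

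From now on all monads are finitary monads on $\Set$.

\subsection{The main theorem}

\begin{Def}
An \emph{extension} of a monad $T$ is a monad map $T\to T'$ whose components are injective. A monad $S$ is \emph{linearisable} if there is a monad map $S\to L_R$ for some non-zero semisimple ring $R$, such as a field or a ring of matrices over a field.
\end{Def}

So $S$ is linearisable if we can interpret each of its operations as a linear combination $r_1x_1+\dots+r_mx_m$ in such a way that its equations hold. The interpretation need not be faithful.

For a set $V$, the (finitary) \emph{continuation monad} $C_V$ is given as follows. An element of $C_VX$ is a function $V^X\to V$ depending on finitely many coordinates, and
\[
\eta(x)(y)=y(x),\qquad f^*(\alpha)(y)=\alpha\big(x\mapsto f(x)(y)\big).
\]
A $T$-algebra structure on $V$ is the same as a monad map $T\to C_V$; compare \cite{kock}.

\begin{thm}\label{mainthm}
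Let $T_1,\dots,T_n$ be finitary monads on $\Set$, with $T_1$ non-trivial and $T_2,\dots,T_n$ linearisable. Then there are extensions $T_i\to T_i'$ such that each $T'_i$ with $i>1$ distributes over the composite monad $T'_1\cdots T'_{i-1}$ formed at the previous stage. In particular
\[
T_1'T_2'\cdots T_n'
\]
is a monad. We may take $T'_1=C_V$ for any sufficiently large set $V$.
\end{thm}

We cannot deduce this from Theorem~\ref{subthm}, which would require a monad map from the outer monad to the inner one, and from there to a theory of linear combinations. Instead we proceed in three steps:
\begin{enumerate}
\item We show that the inner monad can be extended suitably whenever the outer one is \emph{split}.
\item We show that continuation monads are split.
\item We embed $T_1$ in a continuation monad, and iterate.
\end{enumerate}

We will use the following standard observation twice.

\begin{lem}\label{card}
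Let $T$ be non-trivial. For every sufficiently large set $V$ there is a $T$-algebra structure on $V$ for which $T\to C_V$ is injective.
\end{lem}

\begin{proof}
If $V$ is infinite and at least as large as $T\mathbb{N}$, then $TV$ has the same cardinality as $V$. Distinct terms define distinct operations on the free algebra $TV$, and we transport its structure along a bijection.
\end{proof}

\subsection{Split monads}

Fix a ring $R$ and a monad map $L\to T$, where $L=L_R$. Then each $TX$ is an $R$-module and each $f^*$ is linear. We write $\langle t\rangle$ for the generator of $LTX$ corresponding to $t\in TX$.

\begin{Def}
The monad $T$ is \emph{split over $R$} if there are linear maps
\[
D:TX\lra LTX,
\]
natural in non-empty sets $X$, such that
\begin{itemize}
\item if $D(t)=\sum r_i\langle t_i\rangle$ then $t=\sum r_it_i$, and
\item $D(\eta x)=\langle\eta x\rangle$ for all $x\in X$.
\end{itemize}
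\end{Def}

For example, $T$ is split if the modules $TX$ have bases that contain the variables and are carried into one another by all the maps $Tg$. Monomials provide such bases for commutative $R$-algebras, and for Boolean algebras over $\mathbb{F}_2$.

\begin{prop}\label{key}
Let $T$ be non-trivial and split over $R$, and let $S_0\to L_R$ be a monad map. Then $S_0$ has an extension $S$ that distributes over $T$.
\end{prop}

\begin{proof}
Call an $R$-module $A$ a \emph{$T$-retract} if it is equipped with a linear map $\rho:TA\to A$ satisfying $\rho\eta=1$. We do not ask $\rho$ to be a $T$-algebra structure. The $T$-retracts are the algebras of a finitary theory: besides the module operations there is an operation
\[
(a_1,\dots,a_m)\mapsto\rho\big(t(\eta a_1,\dots,\eta a_m)\big)
\]
for each $t\in T\{1,\dots,m\}$, and the equations express compatibility with renaming variables, linearity in $t$, and $\rho\eta=1$. This theory is non-trivial, since every $T$-algebra is a $T$-retract.

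Let $S$ be the monad whose algebras are sets carrying both an $S_0$-algebra structure and a $T$-retract structure, with no relation between the two. The monad $S_0$ is non-trivial, because $R\neq0$. By Lemma~\ref{card}, a large set carries a faithful $S_0$-structure and also a $T$-retract structure. Hence $S_0\to S$ is injective. We lift $T$ to $S$-algebras using Remark~\ref{criterion}. Note that $S$-algebras are non-empty.

\medskip\noindent\emph{The structure on $TA$.}
Let $A$ be an $S$-algebra. Put $N(A)=\ker\rho$, and define
\[
\kappa:TA\lra N(A),\qquad \kappa(\alpha)=\alpha-\eta\rho\alpha .
\]
Then $(\rho,\kappa):TA\to A\times N(A)$ is a bijection, with inverse $(a,k)\mapsto\eta a+k$. The module $N(A)$ is an $S_0$-algebra through $S_0\to L$. We use the bijection to give $TA$ the product $S_0$-structure and the product module structure. The latter is the \emph{lifted} module structure; all sums written below refer to the original one.

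It remains to define the retraction $\rho':TTA\to TA$. For $u\in TTA$, write $D(u)=\sum r_i\langle u_i\rangle$ and put
\begin{equation}\label{delta}
\delta(u)=\sum_i r_i\big(\kappa(\mu u_i)-\kappa(T\rho\,u_i)\big)\ \in N(A).
\end{equation}
This is linear in $u$, since it is the composite of $D$ with a linear map $LTTA\to N(A)$. We define $\rho'$ by its two coordinates:
\begin{equation}\label{rhoprime}
\rho\rho'=\rho\mu,\qquad\kappa\rho'=\delta .
\end{equation}
Both are linear, so $\rho'$ is linear into the lifted module structure. For $\alpha\in TA$ we have $D(\eta\alpha)=\langle\eta\alpha\rangle$, and so
\[
\delta(\eta\alpha)=\kappa(\alpha)-\kappa(\eta\rho\alpha)=\kappa(\alpha).
\]
Thus $\rho'\eta=1$, and $TA$ is an $S$-algebra.

\medskip\noindent\emph{The unit.}
In coordinates $\eta$ is $a\mapsto(a,0)$, so it preserves the $S_0$-structure and the module structure. Let $v\in TA$ and $u=T\eta(v)$. By naturality of $D$ we can take each $u_i$ to have the form $T\eta(v_i)$. Then $\mu u_i=v_i=T\rho\,u_i$, so $\delta(u)=0$ and $\rho'(u)=\eta\rho v$. Thus $\eta$ preserves the retraction as well.

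\medskip\noindent\emph{Extension preserves the $S_0$-structure and the module structure.}
Let $f:A\to TB$ be a homomorphism of $S$-algebras, with coordinates
\[
f_0=\rho f:A\lra B,\qquad f_1=\kappa f:A\lra N(B).
\]
Both are linear and both are $S_0$-homomorphisms. Since $f$ preserves the retraction we have $f\rho=\rho'\circ Tf$. By (\ref{rhoprime}), the two coordinates of this equation are
\begin{equation}\label{coords}
f_0\rho=\rho f^*,\qquad f_1\rho=\delta\circ Tf .
\end{equation}
The first shows that $f^*$ maps $N(A)$ into $N(B)$. Applying $f^*$ to $\alpha=\eta\rho\alpha+\kappa\alpha$ and subtracting $\eta\rho f^*\alpha=\eta f_0\rho\alpha$ gives
\begin{equation}\label{shear}
\kappa f^*\alpha=f_1\rho\alpha+f^*\kappa\alpha .
\end{equation}
So in coordinates $f^*$ is
\[
(a,k)\mapsto(f_0a,\ f_1a+f^*k).
\]
The $S_0$-operations and module operations on $N(B)$ are linear combinations, and so a sum of two homomorphisms into $N(B)$ is again a homomorphism. Hence $f^*$ preserves both structures.

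\medskip\noindent\emph{Extension preserves the retraction.}
Let $u\in TTA$, with $D(u)=\sum r_i\langle u_i\rangle$. Define elements of $TTB$ by
\[
u'=T(f^*)u,\qquad w=T(f\rho)u,
\]
and define $u_i'$ and $w_i$ from $u_i$ in the same way. We must show that $f^*\rho'u=\rho'u'$. The monad laws and (\ref{coords}) give
\begin{equation}\label{three}
f^*\mu u_i=\mu u_i',\qquad f^*(T\rho\,u_i)=\mu w_i,\qquad T\rho\,w_i=T\rho\,u_i' .
\end{equation}
The first coordinates agree, because
\[
\rho f^*\rho'u=f_0\rho\mu u=\rho f^*\mu u=\rho\mu u'=\rho\rho'u' .
\]
For the second coordinates, (\ref{shear}) gives
\[
\kappa f^*\rho'u=f_1\rho\mu u+f^*\delta(u).
\]
We expand $f^*\delta(u)$ using (\ref{delta}), apply (\ref{shear}) to each term, and use (\ref{three}). Since $f_1\rho$ is linear and $u=\sum r_iu_i$, the result is
\[
f^*\delta(u)=\sum_i r_i\big(\kappa\mu u_i'-\kappa\mu w_i\big)-f_1\rho\mu u+f_1\rho(T\rho\,u).
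\]
By (\ref{coords}) the last term is $\delta(w)$. By naturality, $D(w)=\sum r_i\langle w_i\rangle$ and $D(u')=\sum r_i\langle u'_i\rangle$. Therefore
\begin{align*}
\kappa f^*\rho'u
&=\sum_i r_i\big(\kappa\mu u_i'-\kappa\mu w_i\big)+\sum_i r_i\big(\kappa\mu w_i-\kappa(T\rho\,w_i)\big)\\
&=\sum_i r_i\big(\kappa\mu u_i'-\kappa(T\rho\,u'_i)\big)\ =\ \delta(u')\ =\ \kappa\rho'u',
\end{align*}
as required.
\end{proof}

\subsection{Continuation monads are split}

Now let $R$ be a non-zero semisimple ring. Let $\mathcal{F}$ be the category of functors from non-empty finite sets to $R$-modules. Say that an object of $\mathcal{F}$ \emph{has a natural basis} if it is isomorphic to $LG$ for a set-valued functor $G$.

For a module $V$ and a non-empty set $W$, the functor $X\mapsto V^{W^X}$ is injective in $\mathcal{F}$. Indeed, maps into it from $M$ correspond to linear maps $M(W)\to V$, where $M(W)$ is the filtered colimit of the values of $M$ on the non-empty finite subsets of $W$. The functor $M\mapsto M(W)$ is exact, and every $R$-module is injective. In particular the functors
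\[
I_m(X)=R^{\{1,\dots,m\}^X}\qquad(m\geq1)
\]
are injective.

\begin{lem}\label{basis}
Each $I_m$ has a natural basis. There is an embedding $L\to I_2$ taking the variables to elements of this basis.
\end{lem}

\begin{proof}
For $h\in\{1,\dots,m\}^X$, let $b_h$ be the indicator function of the set of $y$ with $y\leq h$ pointwise. These functions form a basis, by triangularity. A map $g:X\to X'$ sends $b_h$ to $b_{h'}$, where $h'(x')$ is the minimum of $h$ on $g^{-1}(x')$, or $m$ if this set is empty. For $m=2$, we send $x\in X$ to $b_h$, where $h$ takes the value $1$ at $x$ and $2$ elsewhere.
\end{proof}

The finiteness property used in the next proof is due, over a field, to Wiltshire-Gordon \cite{wg}. We include the short argument.

\begin{lem}\label{embed}
Every object of $\mathcal{F}$ embeds in a direct sum of functors $I_m$.
\end{lem}

\begin{proof}
The category $\mathcal{F}$ is generated by the functors $P_d(X)=L(X^d)$. We first show that these have finite length.

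Choose a point $*\in X$. For $x\neq*$, let $e_x:X\to X$ send $x$ to $*$ and fix everything else. These maps commute, and on $P_d(X)$ we have
\[
1=\sum_{J\subseteq X\setminus\{*\}}\ \prod_{x\in J}(1-e_x)\prod_{x\notin J\cup\{*\}}e_x .
\]
If $|J|>d$, then each $d$-tuple misses some $x\in J$ and is killed by $1-e_x$, so the term for $J$ vanishes. The remaining terms are combinations of maps whose images have at most $d+1$ elements. Hence every subfunctor of $P_d$ is generated by its value on a set of size $d+1$. The value of $P_d$ there is a module of finite length, so $P_d$ has finite length.

It follows that the socle of any $M\in\mathcal{F}$ is an essential subobject. It also follows that $\mathcal{F}$ is locally noetherian, so that direct sums of injectives are injective \cite{gabriel}. A simple functor $M_0$ has a non-zero value $M_0\{1,\dots,m\}$, which admits a non-zero linear map to $R$; this gives an embedding $M_0\to I_m$. So the socle of $M$ embeds in a direct sum of functors $I_m$. This embedding extends to $M$ by injectivity, and the extension is an embedding because the socle is essential.
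\end{proof}

\begin{prop}\label{cont}
If $V$ is a non-zero free module over a non-zero semisimple ring $R$, then $C_V$ is split over $R$.
\end{prop}

\begin{proof}
The module structure gives an injective monad map $L\to C_V$. We regard $C_V$ as an object of $\mathcal{F}$, where it is injective. Extend the embedding $L\to I_2$ of Lemma~\ref{basis} to a map $q:C_V\to I_2$. By Lemma~\ref{embed}, choose an embedding of $C_V/L$ in a direct sum $I$ of functors $I_m$. Together these give an embedding
\[
j:C_V\lra I_2\oplus I .
\]
By Lemma~\ref{basis} the target has the form $LG$, and $j$ takes the variables to elements of $G$.

Since $C_V$ is injective, there is a map $p:LG\to C_V$ with $pj=1$. Writing $j(t)=\sum r_ig_i$ with $g_i\in GX$, we define
\[
D(t)=\sum r_i\langle p(g_i)\rangle .
\]
This is linear and natural, and $\sum r_ip(g_i)=pj(t)=t$. If $t$ is a variable then $j(t)$ is a single basis element, so $D(t)=\langle t\rangle$. Finally, $C_V$ and $LC_V$ are finitary, so $D$ extends to all non-empty sets.
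\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
For $i>1$, choose a monad map $T_i\to L_{R_i}$ with $R_i$ non-zero and semisimple. Let $V$ be an infinite set, at least as large as each $R_i$, and large enough that Lemma~\ref{card} gives an extension $T_1\to C_V$. Put $T'_1=C_V$. For each $i$, the set $V$ can be given the structure of a non-zero free $R_i$-module. By Proposition~\ref{cont}, $T_1'$ is split over every $R_i$.

Suppose that $U=T_1'\cdots T'_{i-1}$ has been made into a non-trivial finitary monad, split over every $R_j$. Proposition~\ref{key} gives an extension $T'_i$ of $T_i$ that distributes over $U$. The composite $UT'_i$ is again non-trivial and finitary. It is also split over every $R_j$. For, by Theorem~\ref{beck}, its module structure at $X$ is that of $U$ at $T'_iX$, and we can use the splitting of $U$ at this set. This completes the induction.
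\end{proof}

\section{Probability, nondeterminism and other effects}\label{effects}

\subsection{Linearisable monads}

The hypothesis of the main theorem is easy to check, and holds for most of the monads that appear in no-go theorems.

\begin{itemize}
\item \textbf{Lists and multisets.} More generally, take the algebras for any operad in $\Set$, and interpret each $m$-ary operation as $x_1+\dots+x_m$ over $\mathbb{Q}$. This includes exceptions and writer monads.
\item \textbf{Groups and abelian groups.} Use the additive group of a $\mathbb{Q}$-vector space.
\item \textbf{Probability.} Use the inclusion $\mathcal{D}\to L_{\mathbb{R}}$. The same works for weights in any subsemiring of a field.
\item \textbf{State.} Let there be $d\geq1$ states, and let $R$ be the ring of $d\times d$ matrices over $\mathbb{Q}$. Send a computation $i\mapsto(j_i,x_i)$ to $\sum_i e_{ij_i}x_i$, where the $e_{ij}$ are the matrix units.
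\item \textbf{Theories without collapse.} If no defining equation has a bare variable as one of its sides, interpret every operation as $0$.
\end{itemize}

Each of these can be placed inside any non-trivial finitary monad, once both have been extended. In particular we have the following, which should be compared with Example~\ref{plotkin}.

\begin{cor}
There are extensions $\mathcal{D}\to\mathcal{D}'$ and $\mathcal{P}\to\mathcal{P}'$ and a distributive law $\mathcal{D}'\mathcal{P}'\Rightarrow\mathcal{P}'\mathcal{D}'$.
\end{cor}

Here probabilistic choice and nondeterministic choice are both still idempotent, and each satisfies precisely its usual equations. The law is not the one that distributes a probabilistic choice over each branch of a nondeterministic one. It rewrites a mixed expression using the new operations.

The theorem also restricts the form that a no-go theorem can take. Suppose its hypotheses only assert that each theory has terms satisfying certain equations and failing certain others. Such hypotheses pass to extensions. So they cannot be met by a linearisable inner theory together with a non-trivial outer one. This is why the theorems of \cite{zm} for lists and distributions need their further conditions, which constrain the variables occurring in \emph{all} terms of a theory.

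\begin{rem}
The inner monad constructed in Proposition~\ref{key} contains a copy of each operation $t$ of the outer monad, namely $\rho\circ t$. These copies satisfy all the equations of the outer monad in which operations are not nested. Taking the outer monad to be $C_V$ with $V$ large, we see that the inner monad can also be made to satisfy any consistent system of such equations. For example it can have a majority operation, although no linear combination is one.
\end{rem}

\subsection{An obstruction}

The hypothesis on the inner monad cannot simply be removed.

\begin{prop}
Suppose that every $S$-algebra with a one-element subalgebra is a singleton, and that $T1$ has more than one element. Then no extension of $S$ distributes over any extension of $T$.
\end{prop}

\begin{proof}
Both hypotheses pass to extensions, so it is enough to consider $S$ and $T$ themselves. Given a distributive law, apply the lifted monad to the terminal $S$-algebra $1$. Then $\eta:1\to T1$ exhibits a one-element subalgebra of $T1$, which is a contradiction.
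\end{proof}

This applies when $S$ is the monad for unital rings, Boolean algebras or bounded lattices, and $T$ is the monad for lists or finite subsets. By contrast, the monad for non-unital rings is linearisable, using the zero product, and so Theorem~\ref{mainthm} applies to it.

Some monads are covered by neither result. The most important is $\mathcal{P}$ in the role of the inner monad. It is not linearisable, yet it does distribute over vector spaces over $\mathbb{F}_2$, the composite being the monad for Boolean rings. We do not know whether it can be placed inside every non-trivial finitary monad after extension. In view of Example~\ref{yb}, it would also be interesting to know whether the extensions in Theorem~\ref{mainthm} can be chosen to form a distributive series.

\begin{thebibliography}{99}

\bibitem{beck}
J.~Beck.
\newblock Distributive laws.
\newblock {\em Lecture Notes in Mathematics}, 80:119--140, 1969.

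\bibitem{cheng}
E.~Cheng.
\newblock Iterated distributive laws.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 150:459--487, 2011.

\bibitem{ftmh}
S.~Fujii, Y.~C. Tsai, Y.~Montacute, and I.~Hasuo.
\newblock Monads and distributive laws in substructural contexts, 2026.
\newblock Preprint arXiv:2605.13533.

\bibitem{gabriel}
P.~Gabriel.
\newblock Des cat\'egories ab\'eliennes.
\newblock {\em Bull. Soc. Math. France}, 90:323--448, 1962.

\bibitem{garner}
R.~Garner.
\newblock The Vietoris monad and weak distributive laws.
\newblock {\em Applied Categorical Structures}, 28:339--354, 2020.

\bibitem{gp}
A.~Goy and D.~Petri\c{s}an.
\newblock Combining probabilistic and non-deterministic choice via weak distributive laws.
\newblock In {\em Proceedings of LICS 2020}, pages 454--464, 2020.

\bibitem{hpp}
M.~Hyland, G.~Plotkin, and J.~Power.
\newblock Combining effects: sum and tensor.
\newblock {\em Theoretical Computer Science}, 357:70--99, 2006.

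\bibitem{klv}
S.~Kasangian, S.~Lack, and E.~M. Vitale.
\newblock Coalgebras, braidings, and distributive laws.
\newblock {\em Theory and Applications of Categories}, 13:129--146, 2004.

\bibitem{ks}
B.~Klin and J.~Salamanca.
\newblock Iterated covariant powerset is not a monad.
\newblock {\em Electronic Notes in Theoretical Computer Science}, 341:261--276, 2018.

\bibitem{kock}
A.~Kock.
\newblock On double dualization monads.
\newblock {\em Math. Scand.}, 27:151--165, 1970.

\bibitem{mm}
E.~Manes and P.~Mulry.
\newblock Monad compositions I: general constructions and recursive distributive laws.
\newblock {\em Theory and Applications of Categories}, 18:172--208, 2007.

\bibitem{nuss}
P.~Nuss.
\newblock Noncommutative descent and non-abelian cohomology.
\newblock {\em $K$-Theory}, 12:23--74, 1997.

\bibitem{vw}
D.~Varacca and G.~Winskel.
\newblock Distributing probability over non-determinism.
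\newblock {\em Mathematical Structures in Computer Science}, 16:87--113, 2006.

\bibitem{wg}
J.~D. Wiltshire-Gordon.
\newblock Uniformly presented vector spaces, 2014.
\newblock Preprint arXiv:1406.0786.

\bibitem{zm}
M.~Zwart and D.~Marsden.
\newblock No-go theorems for distributive laws.
\newblock {\em Logical Methods in Computer Science}, 18(1), 2022.

\end{thebibliography}

\end{document}
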